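\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\leb}{Leb}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\I}{\mathbb I}
\newcommand{\HH}{\mathbb H}
\newcommand{\BB}{\mathbb B}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\C}{\mathcal C}
\newcommand{\e}{\mathcal E}
\newcommand{\EJ}{\mathsf E_J}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Coalescing-fragmentating Wasserstein dynamics:\\ hydrodynamic limit and large deviations}
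\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the large-scale behaviour of the reversible coalescing-fragmentating Wasserstein dynamics, a system of sticky-reflected massive particles that solves a corrected Dean--Kawasaki equation with space-time white noise. For every bounded interaction potential, the rescaled process converges to the gradient flow of an explicit free energy and satisfies a full pathwise large deviation principle. For the linear potential, the limit is the fast diffusion equation $\partial_t\rho=2^{-4/3}\Delta\rho^{2/3}$, and the rate function is the Dean--Kawasaki action. We also show that the life time is infinite. If the potential has an absolutely continuous part, the particle cloud spreads like $t^{3/5}$ and has a deterministic limit shape.
\end{abstract}

\section{Introduction}

Konarovskyi and von Renesse~\cite{KR} introduced the reversible \emph{coalescing-fragmentating Wasserstein dynamics} (CFWD), a diffusion of probability measures on the line whose intrinsic metric is the quadratic Wasserstein distance. In~\cite{K}, Konarovskyi obtained solutions of the same stochastic equation as limits of finite systems of sticky-reflected particles. All these processes satisfy
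\begin{equation}\label{DK}
d\mu_t=\tfrac12\Delta\mu_t^*\,dt+\divv(\sqrt{\mu_t}\,dW_t),
\end{equation}
where $\mu_t^*$ puts unit mass on each atom of $\mu_t$ and $dW$ is a space-time white noise. The Dean--Kawasaki equation has $\Delta\mu_t$ in place of $\Delta\mu_t^*$, and is either trivial or ill-posed~\cite{KLR}.

The purpose of the Dean--Kawasaki equation is to describe fluctuations around a deterministic diffusion. To our knowledge, it has remained open whether its corrected version can do this. In particular,
\begin{itemize}
\item no macroscopic equation has been attached to the term $\Delta\mu^*$, which is not a continuous function of $\mu$;
\item the known large deviation results~\cite{KRa,KR} concern short times, where this term does not contribute;
\item the behaviour for large times is unknown, and the reversible process was shown to live forever only for potentials that are constant near $0$ and $1$.
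\end{itemize}

We answer these questions for every bounded interaction potential. On large scales, the correction becomes a nonlinear diffusion. For the linear potential, the rescaled CFWD has exactly the law of large numbers and the large deviations predicted by the formal equation
\[
d\rho=2^{-4/3}\Delta\rho^{2/3}\,dt+K^{-1/2}\divv(\sqrt\rho\,dW),\qquad K\to\infty .
\]
No cut-off of the noise is involved.

We do not settle the conjecture of~\cite{K} that the CFWD equation has a unique weak solution. Our results concern the reversible solution, started from laws that have a density with respect to its symmetrizing measure.

\subsection{Description of the model and formulation of the main results}

Let $L_2^\uparrow$ be the set of non-decreasing functions in $L_2=L_2(0,1)$. We identify $x\in L_2^\uparrow$ with the measure $x_\#\leb$, so that $L_\gamma$-distances become $\gamma$-Wasserstein distances. We write $dx$ for the Stieltjes measure of $x$ on $(0,1)$ and $x'$ for its almost everywhere derivative. If $x$ is a step function, its intervals of constancy are called \emph{clusters} and its jump points \emph{cuts}. The number of clusters is $\#x$. Let $\pr_x$ be the orthogonal projection onto the $\sigma(x)$-measurable functions, and $\pr_x^\perp=1-\pr_x$.

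Fix a bounded non-decreasing right-continuous \emph{interaction potential} $\xi$. Let $\C$ be the closed convex cone of those $x\in L_2^\uparrow$ that are constant on every interval on which $\xi$ is constant. The reversible CFWD is a $\C$-valued solution of
\begin{equation}\label{SDE}
dX_t=\pr_{X_t}dW_t+\pr^\perp_{X_t}\xi\,dt ,
\end{equation}
where $W$ is a cylindrical Wiener process in $L_2$. Thus a cluster of mass $m$ diffuses at rate $1/m$, and the drift splits clusters. For $K\ge1$, the rescaled process $X^K_t=K^{-3}X_{K^5t}$ solves
\begin{equation}\label{SDEK}
dX^K_t=K^{-1/2}\pr_{X^K_t}dW_t+K^2\pr^\perp_{X^K_t}\xi\,dt .
\end{equation}
It is symmetric with respect to the following measure on step functions with $n\ge0$ cuts $q_1<\dots<q_n$, cluster masses $m_0,\dots,m_n$ and values $x_0<\dots<x_n$:
\begin{equation}\label{Xi}
\Xi_K=\sum_{n\ge0}\ \prod_{i=0}^n m_i\ \prod_{i=1}^n\big(2K^3d\xi(q_i)\big)\prod_{i=0}^n dx_i .
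\end{equation}

Fix $T>0$ and $g\in\C$. We allow the initial law to depend on $K$, and assume that for some $A<\infty$ and $\eps_K\to0$
\begin{equation}\label{init}
\operatorname{Law}(X_0^K)\le e^{AK}\Xi_K,\qquad \|X_0^K-g\|_{L_2}\le\eps_K\quad\text{a.s.}
\end{equation}
Such laws exist for every $g\in\C$. Indeed, $\Xi_K\ge\Xi_1$, the support of $\Xi_1$ is $\C$, and balls have finite measure (Lemma~\ref{volume}). So one can condition $\Xi_K$ on a slowly shrinking ball around $g$.

The \emph{free energy} is
\begin{equation}\label{F}
\F(x)=-\frac32\int_0^1\Big(\frac{\xi'x'}{2}\Big)^{1/3}du,\qquad x\in\C,
\end{equation}
with $\F=+\infty$ on $L_2\setminus\C$. It is convex, lower semicontinuous and finite on $\C$ (Lemma~\ref{dual}). For $h\in\HH:=L_2([0,T],L_2)$, let $\Phi(h)$ be the unique solution $\varphi\in H^1([0,T],L_2)$ of
\[
\dot\varphi_t+\partial\F(\varphi_t)\ni h_t,\qquad\varphi_0=g .
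\]

\begin{theorem}\label{T1}
Assume~\eqref{init} and let $\varphi=\Phi(0)$. For every $\eps>0$,
\[
\limsup_{K\to\infty}\frac1K\log\p\Big\{\sup_{t\le T}\|X_t^K-\varphi_t\|_{L_2}>\eps\Big\}<0 .
\]
Moreover, $K^{-1}\int_0^T\#X_t^K\,dt\to\int_0^T\!\int_0^1(\xi'\varphi_t'/2)^{1/3}du\,dt$ in probability.
\end{theorem}

\begin{theorem}\label{T2}
Assume~\eqref{init} and let $1\le\gamma<2$. The processes $X^K$ satisfy the large deviation principle in $C([0,T],L_\gamma)$ with speed $K$ and good rate function
\[
I(\varphi)=\inf\big\{\tfrac12\|h\|_\HH^2:\ \Phi(h)=\varphi\big\}.
\]
\end{theorem}

The initial state $g$ needs no regularity and may represent a Dirac mass. The lower bound holds for all open sets, with no restriction to smooth paths.

For the linear potential the results take their familiar form. Put
\[
\|\sigma\|_{-1,\rho}=\sup\Big\{\sigma(f):\ f\in C_c^\infty(\R),\ \int|f'|^2\rho\le1\Big\}.
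\]

\begin{corollary}\label{C1}
Let $\xi(u)=u$. If $I(\varphi)<\infty$, then $(\varphi_t)_\#\leb$ has a density $\rho_t$ for almost all $t$, and
\[
I(\varphi)=\frac12\int_0^T\big\|\partial_t\rho_t-2^{-4/3}\Delta\rho_t^{2/3}\big\|^2_{-1,\rho_t}dt .
\]
In particular, the limit in Theorem~\ref{T1} is a distributional solution of $\partial_t\rho=2^{-4/3}\Delta\rho^{2/3}$.
\end{corollary}

The last theorem concerns the unscaled process. Let $\varphi_*$ be the unique minimizer of $\frac3{10}\|x\|^2_{L_2}+\F(x)$.

\begin{theorem}\label{T3}
For $\Xi_1$-almost every initial state, the reversible CFWD has infinite life time and, almost surely as $t\to\infty$,
\[
t^{-3/5}X_t\to\varphi_*\ \text{ in }L_2,\qquad t^{-6/5}\int_0^t\#X_s\,ds\to\|\varphi_*\|_{L_2}^2 .
\]
The limit $\varphi_*$ is non-zero if and only if $d\xi$ has a non-zero absolutely continuous part. For $\xi(u)=u$, it is the quantile function of the Barenblatt density
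\[
\rho_*(z)=\frac{8}{3\pi\sigma}\Big(1+\frac{z^2}{\sigma^2}\Big)^{-3},\qquad\sigma=\Big(\frac{125\pi}{18}\Big)^{1/5}.
\]
\end{theorem}

Constant functions have positive $\Xi_1$-measure, so the theorem covers the system started from a single cluster at almost every point.

Let us compare these results with earlier work. Full large deviation principles for nonlinear diffusions were proved by Fehrman and Gess~\cite{FG}, for conservative equations with mollified noise, and by Gess and Heydecker~\cite{GH}, for a rescaled zero-range process. Spectral gap estimates for sticky-reflecting diffusions in a fixed dimension are given in~\cite{KMR}.

The exponent in~\eqref{F} has a geometric origin. The factor $\prod m_i$ in~\eqref{Xi} is the Jacobian of the passage from the values of $x$ to the vertices of its primitive. So $\Xi_K$ describes random points in convex position, and $-\F$ is a weighted affine length. The role of affine length for static random convex chains is classical~\cite{B,BRSZ,V,VZ}. Our theorems give a dynamical counterpart.

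We next describe the idea of the proof. It\^o's formula for $\frac12\|X^K-v\|^2_{L_2}$ contains the microscopic quantity
\[
\frac{\#x}{2K}-K^2\la\pr_x^\perp\xi,v\ra .
\]
We show that its time average is asymptotically at most that of $\F(v)-\F(x)$. This is the variational inequality that characterizes the gradient flow. Two facts about windows of labels of length of order $1/K$ suffice: a Poincar\'e inequality across faces of all dimensions, and a sharp bound for an explicit conditional measure. No two-block estimate is needed.

The superexponential estimate follows the scheme of Kipnis, Olla and Varadhan~\cite{KOV}. The use of $L_2$-monotonicity is in the spirit of Funaki and Spohn~\cite{FS}. The passage to large deviations uses F\"ollmer's drift~\cite{Fo} and the weak convergence method~\cite{BD}.

\subsection{Preliminaries and notation}

We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the inner product and norm of $L_2$. Let $\BB_R=\{\|x\|\le R\}$ and $|\xi|=d\xi((0,1))$. Constants $C$ do not depend on $K$.

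Let $\mathcal{FC}$ be the span of the functions $\vartheta(\la x,h_1\ra,\dots,\la x,h_k\ra)\chi(\|x\|^2)$ with $\vartheta\in C_b^\infty(\R^k)$, $\chi\in C_c^\infty(\R)$ and $h_j\in L_2$. We use the following results of~\cite{KR}; see also~\cite[Section~4.1]{K}. They are stated there for $K=1$. The general case follows by scaling, since $x\mapsto K^{-3}x$ maps $\Xi_1$ to $K^3\Xi_K$.
\begin{enumerate}
\item[(F1)] The measure $\Xi_K$ is $\sigma$-finite, with support $\C$. The form
\[
\e_K(f)=\frac1{2K}\int\|\pr_x\nabla f(x)\|^2\,\Xi_K(dx),\qquad f\in\mathcal{FC},
\]
is closable in $L_2(\Xi_K)$, and its closure is a quasi-regular local Dirichlet form.
\item[(F2)] The domain of its generator contains $\mathcal{FC}$, and there
\[
\mathcal L_Kf=\tfrac1{2K}\operatorname{tr}(\pr_x\nabla^2f)+K^2\la\nabla f,\pr_x^\perp\xi\ra .
\]
\item[(F3)] The associated diffusion $X^K$ is a weak solution of~\eqref{SDEK} up to its life time.
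\end{enumerate}
Here $\operatorname{tr}\pr_x=\#x$. By symmetry and~\eqref{init}, the law of $X_t^K$ is at most $e^{AK}\Xi_K$ for all $t$. We denote by $\p_K$ the underlying probability measure, on a filtered space that also carries $W$.

For the relative entropy $H=H(\Q|\p)$ we use the standard inequalities
\begin{equation}\label{ent}
\E^\Q F\le H+\log\E^\p e^F,\qquad \Q(E)\le\frac{H+\log2}{\log(1/\p(E))}.
\end{equation}
The existence and uniqueness of $\Phi(h)$ are due to Br\'ezis~\cite[Theorem~3.6 and Lemma~3.1]{Br}. These results also show that $t\mapsto\F(\Phi(h)_t)$ is continuous and that $\|\Phi(h)_t-\Phi(0)_t\|\le\int_0^t\|h_s\|ds$.

Set $p_0(u)=(u\wedge(1-u))^{2/3}$ and $\nu(du)=du/p_0(u)$. Then $\|p_0'\|\le2$ and $\nu((0,1))\le5$. Let $\mathcal P$ be the countable set of functions $fp_0$, where $f$ is a polynomial with rational coefficients that is positive on $[0,1]$. For $p\in\mathcal P$ and $x\in L_2^\uparrow$, integration by parts gives $\int p\,dx=-\la p',x\ra$. Define
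\[
\G(p)=\frac12\int_0^1\sqrt{\xi'/p}\,du ,
\]
which is finite by the Cauchy--Schwarz inequality. Lemma~\ref{dual} states that
\begin{equation}\label{duality}
\F(x)=\sup_{p\in\mathcal P}\big(\la p',x\ra-\G(p)\big),\qquad x\in\C.
\end{equation}
It rests on the arithmetic-geometric mean inequality
\begin{equation}\label{young}
\tfrac32(ay/2)^{1/3}\le py+\tfrac12\sqrt{a/p},\qquad a,y\ge0,\ p>0,
\end{equation}
in which equality holds for $p=\frac12(a/2)^{1/3}y^{-2/3}$.

Finally, let $\C_0$ be the set of $v\in\C$ such that $dv\le c_v\,d\xi$ for some constant $c_v$. By Lemma~\ref{core}, there is a countable set $\mathcal V\subset\C_0$ such that every $v\in\C$ is a limit of elements $v_n\in\mathcal V$ with $\F(v_n)\to\F(v)$.

\subsection{Organisation of paper}

Section~\ref{S2} contains a priori estimates and the proof that the life time is infinite. The main inequality is established in Section~\ref{S3}. In Section~\ref{S4} we identify the limit and prove the theorems. Two auxiliary statements about $\F$ are given in the appendix.

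\section{A priori estimates}\label{S2}

\subsection{Estimation of the number of particles}

The \emph{outer cluster} of a cut $q$ is the adjacent cluster on its left if $q\le\frac12$, and on its right otherwise. Distinct cuts have distinct outer clusters. For $\eta\in(0,1]$, let $N_\eta(x)$ be the number of cuts whose outer cluster $B$ satisfies $\nu(B)\le\eta/K$. Then
\begin{equation}\label{count}
\#x\le1+N_\eta(x)+5K/\eta .
\end{equation}

\begin{lemma}\label{volume}
There is $C_0=C_0(\xi)$ such that, for all $K,R\ge1$ and $\eta\in(0,1]$,
\[
\int_{\BB_R}\eta^{-N_\eta}\,d\Xi_K\le e^{C_0KR}.
\]
\end{lemma}

\begin{proof}
Replace $x_0,\dots,x_n$ by the mean $c$ of $x$ and the jumps $y_i=x_i-x_{i-1}$. The Jacobian is one. On $\BB_R$ we have $|c|\le R$ and $\sum p_0(q_i)y_i\le2R$, so
\[
\I_{\BB_R}\le\I_{\{|c|\le R\}}\exp\Big(2KR-K\sum_ip_0(q_i)y_i\Big).
\]
The integral of the right hand side in $c$ and $y$ is $2Re^{2KR}\prod_i(Kp_0(q_i))^{-1}$.

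Let $B_i$ be the outer cluster of $q_i$. Since $p_0\le p_0(q_i)$ on $B_i$, we have $\leb(B_i)/p_0(q_i)\le\nu(B_i)$. Always $\nu(B_i)\le K^{-1}e^{K\nu(B_i)}$. If $q_i$ is counted by $N_\eta$, the same bound holds for $\nu(B_i)/\eta$. The one remaining cluster has mass at most $1$. Hence
\[
\eta^{-N_\eta}\prod_{i=0}^nm_i\prod_{i=1}^n\frac1{p_0(q_i)}\le K^{-n}e^{5K}.
\]
Integrating over the ordered cuts and summing over $n$, we get the bound $2R\exp(2KR+5K+2K|\xi|)$.
\end{proof}

\begin{corollary}\label{life}
The life time is infinite for $\Xi_K$-almost every initial state.
\end{corollary}

\begin{proof}
We may take $K=1$. Let $\varrho$ be a bounded probability density with bounded support, and let $\varrho_t$ be its image under the semigroup. Then $\varrho_t\le\sup\varrho$ and $\int\varrho_t\,d\Xi_1\le1$. By~\eqref{count}, $\#x\le C+C_0R+e^{N_{1/e}-C_0R}$. So Lemma~\ref{volume} gives $\int_{\BB_R}\#x\,\varrho_t\,d\Xi_1\le CR$.

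Take $f_R(x)=\chi(\|x\|^2/R^2)$, where $0\le\chi\le1$, $\chi=1$ on $[0,\frac14]$ and $\chi=0$ on $[1,\infty)$. Since $\la x,\pr_x^\perp\xi\ra=0$, (F2) yields $|\mathcal L_1f_R|\le CR^{-2}\#x\,\I_{\BB_R}$. For large $R$ we obtain
\[
\int\varrho_t\,d\Xi_1\ge\int\varrho_tf_R\,d\Xi_1\ge1-Ct/R .
\]
The left hand side is the probability of survival up to time $t$. Let $R\to\infty$.
\end{proof}

\subsection{Changes of measure}

Until the end of Section~\ref{S42}, we assume~\eqref{init} and let $\Q_K$ be probability measures with
\begin{equation}\label{HQ}
H_K:=H(\Q_K|\p_K)\le CK .
\end{equation}

\begin{lemma}\label{change}
\begin{enumerate}
\item[(i)] There is a predictable process $h^K$ with $\frac K2\E^{\Q_K}\|h^K\|_\HH^2\le H_K$ such that $\tilde W=W-\sqrt K\int_0^\cdot h^K_sds$ is a cylindrical Wiener process under $\Q_K$.
\item[(ii)] For $t\le T$, $R\ge1$ and $\eta\le1/e$, we have $\E^{\Q_K}[(N_\eta\I_{\BB_R})(X^K_t)]\le CKR/\log(1/\eta)$.
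\item[(iii)] For $R\ge1$, we have $\Q_K\{\sup_{t\le T}\|X_t^K\|\ge R\}\le C/R$.
\end{enumerate}
The constants do not depend on $R$ and $\eta$.
\end{lemma}

\begin{proof}
(i) This is F\"ollmer's argument. For a bounded predictable $\phi$, apply~\eqref{ent} to $\int_0^T\la\phi,dW\ra-\frac12\|\phi\|_\HH^2$ and optimize over multiples of $\phi$. This gives
\[
\Big|\E^{\Q_K}\int_0^T\la\phi,dW\ra\Big|\le\big(2H_K\,\E^{\Q_K}\|\phi\|^2_\HH\big)^{1/2}.
\]
By the Riesz theorem, this linear functional is represented by a predictable process $\sqrt Kh^K$. Then every coordinate of $\tilde W$ is a $\Q_K$-martingale, and L\'evy's theorem applies.

(ii) Apply~\eqref{ent} to $\log(1/\eta)(N_\eta\I_{\BB_R})(X_t^K)$. By Lemma~\ref{volume}, its exponential moment is at most $1+e^{AK+C_0KR}$.

(iii) It\^o's formula gives
\begin{equation}\label{ito}
d\|X^K\|^2=K^{-1}\#X^K\,dt+2\la X^K,h^K\ra dt+2K^{-1/2}\la X^K,d\tilde W\ra .
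\end{equation}
Let $\tau$ be the first time at which $\|X^K\|\ge R$. By (i), (ii) and~\eqref{count}, we get $R^2\Q_K\{\tau\le T\}\le\E^{\Q_K}\|X^K_{\tau\wedge T}\|^2\le CR$.
\end{proof}

\section{Local equilibrium}\label{S3}

Fix $L\ge1$, let $K\ge L$, and put $\ell=1/\lceil K/L\rceil$. Then $L/2\le K\ell\le L$ and $K\ell\to L$. The intervals $J=(j\ell,(j+1)\ell]$ are called \emph{windows}. For a step function $x$, let $N_J$ be the number of cuts in $J$, and let $Y_J=dx(J)$.

Suppose that $N_J\ge2$. Let $q_-<q_+$ be the first and the last cut in $J$, and put $m=q_+-q_-$. The \emph{outer data} consist of $q_\pm$ and the restriction of $x$ to the complement of $[q_-,q_+)$. They determine the values $x^-<x^+$ on the two sides of this interval, and hence $Y_J=x^+-x^-$.

The inner part of $x$ has $n=N_J-2$ cuts $q_i$, masses $m_0,\dots,m_n$ and values $x^-<x_0<\dots<x_n<x^+$. By~\eqref{Xi} and Fubini's theorem, its conditional distribution given the outer data is proportional to the finite measure
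\begin{equation}\label{pi}
\pi=\sum_{n\ge0}\pi_n,\qquad\pi_n=\frac{m_0\cdots m_n}{m}\prod_{i=1}^n\big(2K^3d\xi(q_i)\big)\prod_{i=0}^ndx_i .
\end{equation}
Let $\EJ$ be the corresponding average on $\{N_J\ge2\}$, and the identity on $\{N_J\le1\}$. It is an orthogonal projection in $L_2(\Xi_K)$.

\subsection{A Poincar\'e inequality and a superexponential estimate}

\begin{lemma}\label{poincare}
Let $f\in\mathcal{FC}$, $\Gamma_J=\|\I_J\pr_x\nabla f\|^2$ and $\Lambda=2K^3d\xi(J)\,\ell\,Y_J$. Then
\[
\EJ(f-\EJ f)^2\le6e^{2\Lambda}\ell\,Y_J^2\,\EJ\Gamma_J .
\]
\end{lemma}

\begin{proof}
Assume $N_J\ge2$ and fix the outer data. The derivative $\partial_{x_i}f$ is the integral of $\nabla f$ over the $i$th inner cluster, so $|\partial_{x_i}f|^2\le\ell\,\Gamma_J$.

For $n\ge1$, let $S$ be the map that lowers $x_n$ to $x_{n-1}$, and so merges the last two inner clusters. Let $c$ be the $\pi_0$-average of $f$. Integration in the variable $x_n$ and the Cauchy--Schwarz inequality give
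\[
\int(f-f\circ S)^2d\pi_n\le\ell Y_J^2\int\Gamma_J\,d\pi_n\quad(n\ge1),\qquad\int(f-c)^2d\pi_0\le\ell Y_J^2\int\Gamma_J\,d\pi_0 .
\]
Moreover,
\[
(S^k)_\#\pi_{n+k}\le\frac{\Lambda^k}{k!}\,\pi_n .
\]
Indeed, splitting the last cluster into $k+1$ parts multiplies the product of masses by at most $\ell^k$. The $k$ new values contribute at most $Y_J^k$, and the $k$ new ordered cuts at most $(2K^3d\xi(J))^k/k!$.

Write $f-f\circ S^n=\sum_{k<n}(f-f\circ S)\circ S^k$ and use $(\sum_kd_k)^2\le\sum_k2^{k+1}d_k^2$. We obtain
\[
\sum_n\int(f-f\circ S^n)^2d\pi_n\le\sum_{k\ge0}2^{k+1}\frac{\Lambda^k}{k!}\sum_{j\ge1}\int(f-f\circ S)^2d\pi_j\le2e^{2\Lambda}\ell Y_J^2\int\Gamma_J\,d\pi .
\]
Similarly, $\sum_n\int(f\circ S^n-c)^2d\pi_n\le e^\Lambda\ell Y_J^2\int\Gamma_J\,d\pi$. These two bounds control $\int(f-c)^2d\pi$, and the lemma follows.
\end{proof}

\begin{lemma}\label{super}
Fix $M,M'<\infty$. For each $K$, take a family of windows with $d\xi(J)\le M\ell$, and measurable functions $U_J$ with $|U_J|\le M'\ell$. Put
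\[
Z=\sum_J\I_{\{Y_J\le M\ell\}}(U_J-\EJ U_J),
\]
where the sum is over the family. Then $\sup_{s\le t\le T}|\int_s^tZ(X^K_r)dr|\to0$ in $\Q_K$-probability.
\end{lemma}

\begin{proof}
Let $Z_J$ denote the summands, and let $f\in\mathcal{FC}$ have norm one in $L_2(\Xi_K)$. On $\{Y_J\le M\ell\}$ we have $\Lambda\le2M^2L^3$. Since $\EJ Z_J=0$, Lemma~\ref{poincare} gives
\[
\Big|\int Z_Jf^2d\Xi_K\Big|=\Big|\int Z_J(f-\EJ f)(f+\EJ f)\,d\Xi_K\Big|\le C\ell^{5/2}\Big(\int\Gamma_J\,d\Xi_K\Big)^{1/2}.
\]
There are at most $1/\ell$ windows, and $\sum_J\int\Gamma_J\,d\Xi_K\le2K\e_K(f)$. Therefore $|\int Zf^2d\Xi_K|\le CK^{-3/2}\e_K(f)^{1/2}$, and
\[
\pm K^2\int Zf^2d\Xi_K-\e_K(f)\le CK .
\]
As $Z$ is bounded, this extends to the whole domain of the form. So the Feynman--Kac semigroup generated by $\mathcal L_K\pm K^2Z$ has norm at most $e^{CKt}$. With Lemma~\ref{volume}, we get for fixed $R$ and $s\le t\le T$
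\[
\E^{\p_K}\Big[e^{\pm K^2\int_s^tZ(X^K_r)dr};\ X^K_s,X^K_t\in\BB_R\Big]\le e^{AK}\,\Xi_K(\BB_R)\,e^{CKT}\le e^{C'K}.
\]
Thus the event that $|\int_s^tZ(X_r^K)dr|>\eps$ and $X^K$ stays in $\BB_R$ has $\p_K$-probability at most $2e^{C'K-\eps K^2}$. By~\eqref{ent} and~\eqref{HQ}, its $\Q_K$-probability tends to zero. Lemma~\ref{change}(iii) removes the restriction to $\BB_R$. Since $|Z|\le2M'$, the supremum over $s$ and $t$ reduces to a finite grid.
\end{proof}

\subsection{The equation of state}

Fix $v\in\C_0$ and $p\in\mathcal P$. Put $p_J=\inf_Jp$ and
\[
\theta=\tfrac12\sqrt{\xi'/p}-\tfrac32(\xi'v'/2)^{1/3},\qquad\text{so that}\quad\int_0^1\theta\,du=\F(v)+\G(p).
\]
The cuts of $x$ divide $J$ into intervals $B$. With $\xi_B$ and $v_B$ denoting averages over $B$, define
\[
\Sigma_J(x)=\sum_B\int_B(\xi-\xi_B)(v-v_B)\,du .
\]
Two non-decreasing functions have non-negative covariance. Hence $0\le\Sigma_J\le\ell\,d\xi(J)\,dv(J)$, and the law of total covariance on each cluster gives
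\begin{equation}\label{cov}
\la\pr_x^\perp\xi,v\ra\ge\sum_J\Sigma_J(x).
\end{equation}

\begin{lemma}\label{state}
Fix $M<\infty$. For almost every $u\in(0,1)$ and all sufficiently large $K$, depending on $u$, the window $J\ni u$ satisfies
\begin{equation}\label{reg}
\EJ\Big[\frac{N_J}{2K}-K^2\Sigma_J\Big]-p_JY_J\le\int_J\theta+\frac8K\qquad\text{whenever }Y_J\le M\ell .
\end{equation}
\end{lemma}

\begin{proof}
Let $u$ be a Lebesgue point of $\theta$ at which $\xi$ and $v$ are differentiable. Put $a=\xi'(u)$, $b=v'(u)$ and $\kappa=\frac32(ab/2)^{1/3}$.

\emph{Step 1: reduction to linear functions.} On $J$, the functions $\xi$ and $v$ differ from their tangents at $u$ by $o(\ell)$. Hence $\Sigma_J=\frac{ab}{12}\sum_B\leb(B)^3+o(\ell^3)$, uniformly in $x$.

Rescale $J$ to the unit interval. The measure $d\xi/\ell$ becomes a measure $\xi_K$, and $\xi_K\to a\leb$ weakly. By~\eqref{pi}, the rescaled inner cuts have a distribution proportional to
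\[
\sum_{n\ge0}\frac{\lambda^n}{(n+1)!}\,D_n(q_-,q_1,\dots,q_n,q_+)\,\xi_K^{\otimes n}(dq),\qquad\lambda=2K^3\ell^2Y_J\le2ML^3 .
\]
Here $D_0=1$. For $n\ge1$, $D_n$ equals $m_0\cdots m_n/m$ on ordered configurations and zero elsewhere. Since $D_n\le\min_im_i$, it is continuous on $[0,1]^{n+2}$ and bounded by $1$.

The normalizing constant is at least $1$, and the series converges uniformly. So replacing $\xi_K$ by $a\leb$ changes the expectations of $n$ and of the sum of the rescaled cubed masses by $o(1)$, uniformly in $q_\pm$ and $\lambda$. Thus, at the price of a uniform error $o(1/K)$ in~\eqref{reg}, we may assume that $\xi$ and $v$ are linear on $J$, with slopes $a$ and $b$.

\emph{Step 2: the linear case.} Suppose $N_J\ge2$. Integration in~\eqref{pi} shows that the probability of $n$ inner cuts is proportional to
\[
\frac{(2K^3am^2Y_J)^n}{(2n+1)!\,(n+1)!}.
\]
It follows that $\EJ[2n(2n+1)(n+1)]=2K^3am^2Y_J$. By Jensen's inequality, $\bar n=\EJ n$ satisfies $4\bar n^3\le2K^3a\ell^2Y_J$. Then~\eqref{young} gives
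\begin{equation}\label{one}
\frac{3\bar n}{2K}\le\frac32\,\ell\Big(\frac{aY_J}{2\ell}\Big)^{1/3}\le p_JY_J+\frac\ell2\sqrt{a/p_J}.
\end{equation}

Given $n$, the vector $(m_i/m)$ has the Dirichlet distribution with all parameters equal to $2$. So, by Jensen's inequality again,
\[
\EJ\sum_im_i^3=\EJ\frac{6m^3}{(2n+3)(n+2)}\ge\frac{3m^3}{(\bar n+2)^2}.
\]
For all $k>0$ and $w\ge0$, the arithmetic-geometric mean inequality gives
\[
\frac{K^2ab\,w^3}{4k^2}\ge\kappa w-\frac kK .
\]
We use this with $(w,k)=(m,\bar n+2)$, and with $k=2$ for each of the two end pieces of $J$. The result is
\begin{equation}\label{two}
K^2\EJ\Sigma_J\ge\kappa\ell-\frac{\bar n+6}{K}.
\end{equation}

Since $N_J=n+2$, inequalities~\eqref{one} and~\eqref{two} bound the left hand side of~\eqref{reg} by
\[
\frac\ell2\sqrt{a/p_J}-\kappa\ell+\frac7K=\int_J\theta+\frac7K+o(1/K).
\]
If $N_J\le1$, then $J$ has at most two pieces, and the same bound follows by taking $k=2$ for each.
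\end{proof}

\subsection{The main inequality}

\begin{proposition}\label{main}
Let $v\in\C_0$, $p\in\mathcal P$ and
\[
V_K(x)=\frac{\#x}{2K}-K^2\la\pr_x^\perp\xi,v\ra+\la p',x\ra-\F(v)-\G(p).
\]
Then $\sup_{s\le t\le T}\int_s^tV_K(X_r^K)\,dr\to0$ in $\Q_K$-probability.
\end{proposition}

\begin{proof}
The supremum is non-negative. By Lemma~\ref{change}(iii), it suffices to bound it from above on the event that $X^K$ stays in a fixed ball $\BB_R$. Fix $L$, $\eta\le1/e$ and $M>2$.

Call a window \emph{regular} if $J\subset[1/M,1-1/M]$, $d\xi(J)\le M\ell$ and~\eqref{reg} holds. Call it \emph{good} for $x$ if, in addition, $Y_J\le M\ell$. Let $\mathcal B(x)$ be the union of the windows that are not good.

By Lemma~\ref{state}, almost every $u\in(1/M,1-1/M)$ with $\xi'(u)<M$ lies in a regular window for all large $K$. So the total length of the irregular windows has upper limit at most $(2+|\xi|)/M$. For $x\in\BB_R$, we have $dx([1/M,1-1/M])\le M^{2/3}\int p_0\,dx\le2RM^{2/3}$. Hence, for large $K$,
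\begin{equation}\label{bad}
\sup_{x\in\BB_R}\leb(\mathcal B(x))\le C(R,\xi)M^{-1/3}.
\end{equation}

In each window, all cuts but at most two have their outer cluster inside the window. So at most $n_J=2+K\nu(J)/\eta$ of the cuts in $J$ are not counted by $N_\eta$. Put
\[
U_J=\frac{N_J\wedge n_J}{2K}-K^2\Sigma_J .
\]
By~\eqref{cov}, every step function $x$ satisfies
\[
V_K(x)\le\frac{1+N_\eta}{2K}+\sum_J\Big(U_J-p_JY_J-\int_J\theta\Big).
\]
For a good window, the summand is at most $U_J-\EJ U_J+8/K$, by~\eqref{reg}. For any other window, it is at most $1/K+\nu(J)/(2\eta)+\int_J|\theta|$. Therefore
\[
V_K\le Z+\frac{1+N_\eta}{2K}+\frac{16}L+\frac{\nu(\mathcal B)}{2\eta}+\int_{\mathcal B}|\theta|,
\]
where $Z$ is defined as in Lemma~\ref{super} for the family of regular windows.

On regular windows, $n_J\le2+LM^{2/3}/\eta$ and $\Sigma_J\le c_vM^2\ell^3$. So $|U_J|\le M'\ell$, and Lemma~\ref{super} applies to $Z$. By Lemma~\ref{change}(ii), the time integral of $(N_\eta\I_{\BB_R})(X^K_r)/K$ has mean at most $CR/\log(1/\eta)$. It remains to let $K\to\infty$, then $M\to\infty$ using~\eqref{bad}, and finally $L\to\infty$ and $\eta\to0$.
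\end{proof}

\section{Identification of the limit and proofs of the main results}\label{S4}

\subsection{A stability lemma}

A control that is bounded in $\HH$ can carry a vanishing amount of mass very far. For this reason we work with truncations of the squared norm. For $c\in\{1,2,\dots,\infty\}$, put
\[
[z]_c=(-c)\vee z\wedge c,\qquad\Psi_c(x)=\int_0^1\!\int_0^{x(u)}[z]_c\,dz\,du .
\]
The gradient of $\Psi_c$ is the $1$-Lipschitz map $x\mapsto[x]_c$, and $\Psi_\infty(x)=\frac12\|x\|^2$.

Let $x^k\in C([0,T],\C)$ be uniformly bounded in $L_2$, with $x_0^k\to g$, and let $h^k$ be bounded in $\HH$. We call $(x^k,h^k)$ an \emph{approximate flow} if, for all $v\in\mathcal V$, $p\in\mathcal P$ and $c$,
\begin{align}
\la x_t^k-x_s^k,v\ra&\ge\int_s^t\la h_r^k,v\ra dr-o(1),\label{a}\\
\Big[\Psi_c(x^k_r)-\la x^k_r,v\ra\Big]_{r=s}^{r=t}&\le\int_s^t\Big(\F(v)+\G(p)-\la p',x_r^k\ra+\la[x_r^k]_c-v,h_r^k\ra\Big)dr+o(1),\label{b}
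\end{align}
where the errors tend to zero uniformly in $s\le t\le T$.

\begin{lemma}\label{stab}
Let $(x^k,h^k)$ be an approximate flow. If $h^k\to h$ weakly in $\HH$, then $x^k\to\Phi(h)$ in $C([0,T],L_\gamma)$ for all $\gamma<2$. If $h^k\to h$ strongly, then the convergence also holds for $\gamma=2$.
\end{lemma}

\begin{proof}
It suffices to find a convergent subsequence with this limit. By Helly's theorem, a weakly convergent sequence in $L_2^\uparrow$ converges in $L_\gamma$ for $\gamma<2$.

\emph{Step 1: compactness.} By~\eqref{a}, the function $\la x_t^k,v\ra-\int_0^t\la h^k_r,v\ra dr$ is uniformly close to a non-decreasing one. Also, $\mathcal V$ is dense in $\C$. By Helly's theorem, we may therefore assume that $x_t^k\to x_t\in\C$ weakly for every $t$. The limit path is weakly continuous outside a countable set of times.

If $h^k\to h$ strongly, the same argument applied to~\eqref{b} with $c=\infty$ lets us assume that $\|x_t^k\|^2\to\|x_t\|^2+D_t$ for every $t$. Here $D_t\ge0$ and $D_0=0$. In the case of weak convergence we put $D=0$. Define $e_t(v)=\frac12\|x_t-v\|^2+\frac12D_t$.

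\emph{Step 2: the limit inequality.} In the strong case we pass to the limit in~\eqref{b} with $c=\infty$. In the weak case we take $c<\infty$. Then $\Psi_c$ is continuous on $L_1$, and $[x^k]_c\to[x]_c$ strongly in $\HH$. So we can let $k\to\infty$ and then $c\to\infty$. In both cases,
\[
e_t(v)-e_s(v)\le\int_s^t\big(\F(v)+\G(p)-\la p',x_r\ra+\la x_r-v,h_r\ra\big)dr .
\]
Thus $t\mapsto e_t(v)$ is the sum of an absolutely continuous and a non-increasing function. Its increments are at most the integrals of its derivative. Almost everywhere, this derivative is bounded by the integrand for all $p\in\mathcal P$ simultaneously. By~\eqref{duality},
\begin{equation}\label{EVI}
e_t(v)-e_s(v)\le\int_s^t\big(\F(v)-\F(x_r)+\la x_r-v,h_r\ra\big)dr .
\end{equation}
By the choice of $\mathcal V$, this extends to all $v\in\C$.

\emph{Step 3: identification.} Let $\varphi=\Phi(h)$, and take a partition $(t_j)$ of $[0,t]$. Apply~\eqref{EVI} on $[t_j,t_{j+1}]$ with $v=\varphi_{t_j}$, and add the identity
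\[
e_{t_{j+1}}(\varphi_{t_{j+1}})-e_{t_{j+1}}(\varphi_{t_j})=-\int_{t_j}^{t_{j+1}}\la x_{t_{j+1}}-\varphi_r,\dot\varphi_r\ra dr .
\]
Sum over $j$ and let the mesh tend to zero. By the continuity of $\F(\varphi)$ and the almost everywhere weak continuity of $x$,
\[
e_t(\varphi_t)\le\int_0^t\big(\F(\varphi_r)-\F(x_r)+\la x_r-\varphi_r,h_r-\dot\varphi_r\ra\big)dr\le0 .
\]
The last inequality holds because $h_r-\dot\varphi_r\in\partial\F(\varphi_r)$. Hence $x=\varphi$ and $D=0$.

The monotone functions of Step 1 now have continuous limits, so they converge uniformly. Consequently, $x^k_{t_k}\to\varphi_t$ weakly whenever $t_k\to t$. In the strong case the norms converge as well. This proves the lemma.
\end{proof}

\subsection{The controlled dynamics}\label{S42}

\begin{proposition}\label{select}
Let $E_K$ be events with $\liminf\Q_K(E_K)>0$, on which $\|h^K\|_\HH$ is bounded uniformly in $K$. Then, along a subsequence, there are points $\omega_K\in E_K$ such that $(X^K(\omega_K),h^K(\omega_K))$ is an approximate flow.
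\end{proposition}

\begin{proof}
By Lemma~\ref{change}(iii), we may also assume that $X^K$ stays in a fixed ball on $E_K$. There are only countably many triples $(v,p,c)$. So, by a diagonal argument, it suffices to show that the errors in~\eqref{a} and~\eqref{b} tend to zero in $\Q_K$-probability. Below, $o(1)$ is meant in this sense, uniformly in $s$ and $t$.

Under $\Q_K$, the drift in~\eqref{SDEK} has the additional term $\pr_{X^K}h^K$. Put $\alpha_t=K^2\int_0^t\la\pr^\perp_{X_r^K}\xi,v\ra dr$, which is non-decreasing. Then
\begin{equation}\label{lin}
\la X_t^K-X_s^K,v\ra=\alpha_t-\alpha_s+\int_s^t\la h_r^K,\pr_{X_r^K}v\ra dr+o(1).
\end{equation}
In particular, $\alpha_T$ is bounded in probability. Since $c_v\xi-v$ is non-decreasing, we have $\|\pr_x^\perp v\|^2\le c_v\la\pr_x^\perp\xi,v\ra$. Hence
\[
\int_0^T\|\pr^\perp_{X_r^K}v\|^2dr\le c_v\alpha_T/K^2\to0,
\]
and $\pr_{X^K_r}v$ can be replaced by $v$ in~\eqref{lin}. This gives~\eqref{a}.

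Next, $\Psi_c(x+z)\le\Psi_c(x)+\la[x]_c,z\ra+\frac12\|z\|^2$. Apply this to the increments of $X^K$ along partitions with vanishing mesh. The scalar quadratic variation of $X^K$ is $K^{-1}\int\#X^K_rdr$. Also $\pr_x[x]_c=[x]_c$, so the term $\pr^\perp\xi$ does not contribute. We obtain
\[
\Psi_c(X_t^K)-\Psi_c(X_s^K)\le\int_s^t\Big(\frac{\#X_r^K}{2K}+\la[X_r^K]_c,h_r^K\ra\Big)dr+o(1).
\]
Subtracting~\eqref{lin} and applying Proposition~\ref{main}, we get~\eqref{b}.
\end{proof}

\subsection{Large deviations (proof of Theorem~\ref{T2})}

\emph{Compactness of level sets.} Let $h^k$ be bounded in $\HH$, and let $x^k=\Phi(h^k)$. If $\zeta\in\partial\F(x)$ and $w\in\C$, then $\la\zeta,w\ra\le\F(x+w)-\F(x)\le0$. With $w=v$, this gives~\eqref{a}. With $w=x-[x]_c$, it gives
\[
\la\zeta,v-[x]_c\ra\le\la\zeta,v-x\ra\le\F(v)-\F(x),
\]
and~\eqref{b} follows from~\eqref{duality}. So $(x^k,h^k)$ is an approximate flow. By Lemma~\ref{stab}, $\Phi$ is continuous from weakly compact balls of $\HH$ to $C([0,T],L_\gamma)$. The level sets of $I$ are therefore the images of these balls, and are compact.

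\emph{Upper bound.} Let $F$ be closed, and suppose that $-K^{-1}\log\p_K\{X^K\in F\}\to a<\infty$ along a subsequence. Take $\Q_K=\p_K(\,\cdot\,|X^K\in F)$, so that $H_K/K\to a$. For $\delta>0$, let
\[
E_K=\{X^K\in F,\ \tfrac12\|h^K\|_\HH^2\le a+\delta\}.
\]
By Lemma~\ref{change}(i) and Markov's inequality, $\liminf\Q_K(E_K)>0$. Proposition~\ref{select} and Lemma~\ref{stab} yield $h$ with $\Phi(h)\in F$ and $\frac12\|h\|_\HH^2\le a+\delta$. Hence $\inf_FI\le a$.

\emph{Lower bound.} Let $O$ be open and $\Phi(h)\in O$. Define $\Q_K$ by the density
\[
\exp\Big(\sqrt K\int_0^T\la h,dW\ra-\frac K2\|h\|_\HH^2\Big).
\]
Then~\eqref{HQ} holds and $h^K=h$. We have $\Q_K\{X^K\in O\}\to1$. Otherwise, Proposition~\ref{select} with $E_K=\{X^K\notin O\}$ would contradict Lemma~\ref{stab}. Therefore
\[
\p_K\{X^K\in O\}=\E^{\Q_K}\Big[\I_{\{X^K\in O\}}e^{-\sqrt K\int_0^T\la h,d\tilde W\ra-\frac K2\|h\|_\HH^2}\Big]\ge e^{-\frac K2\|h\|^2_\HH-o(K)} .
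\]
The theorem is proved. \qed

\subsection{Hydrodynamic limit (proof of Theorem~\ref{T1} and Corollary~\ref{C1})}

Let $\varphi=\Phi(0)$ and $G_K=\{\sup_{t\le T}\|X_t^K-\varphi_t\|>\eps\}$. Suppose that $\p_K(G_K)=e^{-o(K)}$ along a subsequence, and take $\Q_K=\p_K(\,\cdot\,|G_K)$. Then $\E^{\Q_K}\|h^K\|_\HH^2\to0$. Apply Proposition~\ref{select} to $G_K\cap\{\|h^K\|_\HH\le\delta_K\}$, where $\delta_K\to0$ slowly. The resulting approximate flow contradicts the second part of Lemma~\ref{stab}. This proves the first claim.

Since $\F(\lambda x)=\lambda^{1/3}\F(x)$ for $\lambda>0$, every $\zeta\in\partial\F(x)$ satisfies $\la\zeta,x\ra=\frac13\F(x)$. So~\eqref{ito} with $h^K=0$ gives, in probability,
\[
\frac1K\int_0^T\#X_t^K\,dt\to\|\varphi_T\|^2-\|g\|^2=-\frac23\int_0^T\F(\varphi_t)\,dt .
\]
Theorem~\ref{T1} is proved.

Now let $\xi(u)=u$ and $\zeta\in\partial\F(x)$. If $x'=0$ on a set $E$ of positive measure, then adding $\eps\int_0^\cdot\I_E$ to $x$ lowers $\F$ by a positive multiple of $\eps^{1/3}$. This contradicts the subgradient inequality. Thus $x'>0$ almost everywhere, and $x_\#\leb$ has a density $\rho$ with $\rho(x(u))=1/x'(u)$.

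For $f\in C_c^\infty(\R)$ and small $|\eps|$, we have $x+\eps f'(x)\in\C$. Differentiating $\F$ along this line gives
\[
\la\zeta,f'(x)\ra=-2^{-4/3}\int_0^1f''(x)(x')^{1/3}du=-2^{-4/3}\int_\R f''\rho^{2/3}dz .
\]
If $\varphi=\Phi(h)$, then for almost all $t$ we can write $h_t=w_t\circ\varphi_t$, and
\[
\partial_t\rho=2^{-4/3}\Delta\rho^{2/3}-\divv(\rho w).
\]
The functions $f'$ are dense in $L_2(\rho_t)$. Hence $\|\divv(\rho_tw_t)\|_{-1,\rho_t}=\|w_t\|_{L_2(\rho_t)}=\|h_t\|$, which proves Corollary~\ref{C1}. \qed

\subsection{Long-time behaviour (proof of Theorem~\ref{T3})}

The life time is infinite by Corollary~\ref{life}. The minimizer $\varphi_*$ satisfies $-\frac35\varphi_*\in\partial\F(\varphi_*)$. Also $\partial\F(\lambda x)=\lambda^{-2/3}\partial\F(x)$. So, for $g=0$, we have $\Phi(0)_t=t^{3/5}\varphi_*$.

Let $X_0$ be distributed according to $\Xi_1$ conditioned on a ball. The law of $X_0^K=K^{-3}X_0$ is at most $CK^3\Xi_K$, so~\eqref{init} holds with $g=0$. By Theorem~\ref{T1} and the Borel--Cantelli lemma along $K=2^j$,
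\[
\sup_{t\le1}\|K^{-3}X_{K^5t}-t^{3/5}\varphi_*\|\to0\quad\text{a.s.}
\]
Restricting to $t\in[2^{-5},1]$, we get $t^{-3/5}X_t\to\varphi_*$ almost surely. The ball was arbitrary, so this holds for $\Xi_1$-almost every initial state.

The martingale $\int_0^t\la X,dW\ra$ has quadratic variation $O(t^{11/5})$, and hence is $o(t^{6/5})$ almost surely. The second limit now follows from~\eqref{ito} with $K=1$ and $h^K=0$.

If $\xi'=0$ almost everywhere, then $\F=0$ on $\C$ and $\varphi_*=0$. Otherwise $\F(\xi)<0$, so the minimized functional is negative at $\lambda\xi$ for small $\lambda>0$, and $\varphi_*\ne0$.

Finally, let $\xi(u)=u$, let $x_*$ be the quantile function of $\rho_*$, and put $p=2^{-4/3}\rho_*(x_*)^{2/3}$. This function vanishes at $0$ and $1$, and
\[
p'=-(3\pi/2)^{1/3}\sigma^{-5/3}x_*=-\tfrac35x_* .
\]
By~\eqref{young}, $\F(x)\ge\la p',x\ra-\G(p)$ for all $x$, with equality at $x_*$. Thus $-\frac35x_*\in\partial\F(x_*)$, and $x_*=\varphi_*$. \qed

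\appendix
\section{Appendix}

\subsection{A dual formula for the free energy}

\begin{lemma}\label{dual}
Formula~\eqref{duality} holds. In particular, $\F$ is convex and lower semicontinuous, and $-C(1+\|x\|)\le\F(x)\le0$ on $\C$.
\end{lemma}

\begin{proof}
By~\eqref{young}, $-\F(x)\le\int p\,dx+\G(p)$ for every $p\in\mathcal P$.

For the converse, let $\bar p=\frac12(\xi'/2)^{1/3}(x')^{-2/3}$, with $\bar p=\infty$ where $x'=0$. Choose a Lebesgue null set that carries the singular part of $dx$. Put $f_\eps=\eps$ on this set, and $f_\eps=\eps\vee(\bar p/p_0)\wedge\eps^{-1}$ elsewhere.

Where no truncation occurs, $f_\eps p_0$ gives equality in~\eqref{young}. Each truncation lowers one of the two terms on the right of~\eqref{young} and replaces the other by an error term. Hence
\[
\int f_\eps p_0\,dx+\G(f_\eps p_0)\le-\F(x)+\eps\int p_0\,dx+\sqrt\eps\,\G(p_0).
\]
Approximate $f_\eps$, almost everywhere for the finite measure $du+p_0\,dx$, by rational polynomials with values in $[\eps/2,2/\eps]$. Apply dominated convergence, and let $\eps\to0$.
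\end{proof}

\subsection{Approximation by test functions}

\begin{lemma}\label{core}
There is a countable set $\mathcal V\subset\C_0$ such that every $v\in\C$ is the $L_2$-limit of a sequence $v_n\in\mathcal V$ with $\F(v_n)\to\F(v)$.
\end{lemma}

\begin{proof}
Every element of $\C$ is a non-decreasing function of $\xi$. By truncation and linear interpolation, it is an $L_2$-limit of non-decreasing Lipschitz functions of $\xi$. So $\C_0$ is dense in $\C$.

Given $v\in\C$, let $w_n=\int_0^\cdot(v'\wedge n\xi')\,du$. Then $w_n\in\C_0$ and $v-w_n\in\C$. Choose $z_n\in\C_0$ within distance $1/n$ of $v-w_n$, and put $v_n=w_n+z_n$. Then $v_n\to v$, and $\F(v_n)\le\F(w_n)\to\F(v)$ by monotone convergence. Lower semicontinuity gives $\F(v_n)\to\F(v)$.

It remains to choose $\mathcal V$ so that the points $(v,\F(v))$, $v\in\mathcal V$, are dense in the graph of $\F$ over $\C_0$. This is possible because the graph is a subset of the separable space $L_2\times\R$.
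\end{proof}

\end{document}
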